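\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2(\bbZ)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Jacobi forms of lowest weight and the flow of the theta function}

\vspace{3ex}
{\bf Abstract}
\end{center}

We characterize weak Jacobi forms of lowest weight by a differential
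equation. Let $L$ be any positive definite even lattice, of rank $n$ and
with theta function $\Theta$. We prove that a quasi-periodic holomorphic
function of index $m$ for the dual lattice is a weak Jacobi form of weight
$-nm/2$ if and only if it solves one first order linear equation built
from $\Theta$, and that no lower weight occurs. The weight $-nm/2$ is
attained for some $m$ whenever the roots of $L$ have full rank. For $E_8$
the bound is the one conjectured by Sun and Wang and proved by Sakai. The
characteristics of the equation are the trajectories of the gradient flow
of $\log\Theta$. We show that for $E_8$ these trajectories are the
rational elliptic surfaces, and we integrate the corresponding system for
every irreducible root lattice. As a further consequence, the weak Jacobi
forms of every even unimodular lattice form a Poisson algebra whose center
consists of the forms of lowest weight.

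\vspace{2ex}

\section{Introduction and summary}

Unlike a modular form, a weak Jacobi form \cite{EZ} can have negative
weight. How negative the weight can be for a given index, and which forms
reach the limit, are among the first questions about a ring of such forms.
For Weyl invariant forms of an irreducible root system other than $E_8$,
both answers can be read off from the free generators found by
Wirthm\"uller \cite{Wir}.

The case of $E_8$ took another thirty years. Wang \cite{Wang1} showed that
the ring is not free and that the weight in index $m$ is at least $-5m$.
Sun and Wang \cite{SW1} conjectured the bound $-4m$. Sakai \cite{Sak1}
verified it for $m\le 28$ and found that the forms of weight $-4m$ make up
a subring with unexpectedly many generators. He then identified the whole
ring with the joint covariants of a binary quartic and a binary sextic
\cite{Sak2}. This proves the conjecture, and the forms of weight $-4m$
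become the joint invariants.

Sakai's proof starts from the explicit coefficients of the Seiberg--Witten
curve of the E-string \cite{ES1}, a family of rational elliptic surfaces.
No such curve is available for a general lattice. For the Leech lattice,
for example, Sun and Wang \cite{SW2} determined the Conway invariant forms
of index $2$ and $3$ by direct computation. One would like to know what
property of the lattice is responsible for the number $4$, and how the
surfaces can be recovered from the Jacobi forms.

In this paper we answer both questions by means of the theta function. Let
$L$ be a positive definite even lattice of rank $n$ and put
\begin{align}
\Theta(\tau,z)=\sum_{v\in L}e^{\pi i\tau v^2+2\pi i v\cdot z}.
\end{align}
We consider Jacobi forms whose period lattice is the dual lattice $L^*$,
and impose no invariance under a finite group. If $L$ is unimodular, these
are the usual Jacobi forms for $L$. We prove that a non-zero weak Jacobi
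form of index $m$ has weight at least $-nm/2$ (Theorem~\ref{thm:bound}).
Our main result (Theorem~\ref{thm:pde}) is that a quasi-periodic
holomorphic function $\psi$ of index $m$ is a weak Jacobi form of weight
$-nm/2$ if and only if
\begin{align}\label{eq:main}
\Theta\,\frac{\partial\psi}{\partial\tau}
-\frac{1}{2\pi i}\sum_{j=1}^n
 \frac{\partial\Theta}{\partial z_j}\frac{\partial\psi}{\partial z_j}
+m\,\frac{\partial\Theta}{\partial\tau}\,\psi=0 .
\end{align}
Thus the value of the weight forces a differential equation, and the
equation in turn forces modularity and regularity at the cusp.

The characteristic curves of \eqref{eq:main} are the solutions of
\begin{align}\label{eq:flow}
\frac{dz}{d\tau}=-\frac{1}{2\pi i}\,
\frac{\partial}{\partial z}\log\Theta(\tau,z),
\end{align}
which we call the theta flow. Quotients of lowest weight forms of equal
index are first integrals of this flow. For $E_8$ there are enough of them
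to integrate it completely: along a trajectory, $\tau$ is the modulus of
the moving fiber of a fixed rational elliptic surface, and $z$ gives the
elliptic logarithms of its sections (Corollary~\ref{cor:res}). The
Seiberg--Witten geometry is therefore determined by $\Theta_{E_8}$ through
an ordinary differential equation. In the same way the theta functions of
$E_7$, $E_6$ and $D_n$ produce the moduli of seven and of six points in the
plane and of $n$ points on the line (Theorem~\ref{thm:leaves}). The first
transvectant of binary forms also has a counterpart for every even
unimodular lattice (Theorem~\ref{thm:poisson}).

The bound is attained whenever the roots of $L$ span $\bbR^n$, for
instance for all $23$ Niemeier lattices with roots. We expect the converse
to hold. We prove it only under an additional hypothesis
(Proposition~\ref{prop:converse}) and leave the general case open.

The proof regards $\Theta\,\psi^{-1/m}dz_1\wedge\dots\wedge dz_n$ as a
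holomorphic form on a cyclic cover of an abelian variety. This is possible
by a theorem of Hacon \cite{Hac}, which refines work of Koll\'ar
\cite{Kol} and of Ein and Lazarsfeld \cite{EL}. We then use the positivity
of Hodge bundles, due to Griffiths and Fujita \cite{Fuj}. The idea that
vanishing curvature produces a holomorphic vector field was used by
Berndtsson \cite{Ber} for Fano manifolds; here the field is meromorphic
and can be written down. The first integrals of section~\ref{sec:roots}
are theta quotients in the sense of \cite{GSZ}, and their relation to point
sets goes back to Coble \cite{Cob} (see also \cite{CGL}). The sections of
the E-string curve were computed in \cite{ES2}. An equation related to
\eqref{eq:flow}, whose coefficients count sections of a Lefschetz
fibration, appears in Seidel's work on mirror maps \cite{Sei}.

Section~\ref{sec:prelim} fixes notation and states the results that we
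quote. Section~\ref{sec:main} contains the two main theorems, and
section~\ref{sec:roots} their applications. An appendix lists the special
functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Throughout, $L\subset\bbR^n$ is an even lattice of rank $n$ and $L^*$ is
its dual. A root is a vector $\alpha\in L$ with $\alpha^2=2$. For
$(\tau,z)\in\bbH\times\bbC^n$ we write
\begin{align}
q=e^{2\pi i\tau},\qquad \zeta^v=e^{2\pi i v\cdot z},\qquad
D=\frac{1}{2\pi i}\frac{\partial}{\partial\tau},\qquad
\nabla=\frac{1}{2\pi i}\frac{\partial}{\partial z}.
\end{align}

\begin{dfn}
Let $Q$ be a real symmetric matrix with $\lambda\cdot Q\lambda\in2\bbZ$
for all $\lambda\in L^*$. A holomorphic function $\psi$ on
$\bbH\times\bbC^n$ is \emph{quasi-periodic of index $Q$} if
\begin{align}
\psi(\tau,z+\tau\lambda+\mu)
=q^{-\lambda\cdot Q\lambda/2}\,\zeta^{-Q\lambda}\,\psi(\tau,z),
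\qquad\lambda,\mu\in L^*.
\end{align}
For $k\in\bbZ$, an element
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ acts
on such functions by
\begin{align}
(\psi|_{k,Q}\,g)(\tau,z)=(c\tau+d)^{-k}
e^{-\pi i c\,z\cdot Qz/(c\tau+d)}\,
\psi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Bigr).
\end{align}
A quasi-periodic $\psi$ is a \emph{weak Jacobi form of weight $k$} if it is
invariant under this action and has an expansion
$\psi=\sum_{j\ge0}\psi_j(z)q^j$.
\end{dfn}

Index $m$ means that $Q$ is $m$ times the identity, where $m$ is a positive
integer. In this case we call
\begin{align}
\nu(\psi)=k+\frac{nm}{2}
\end{align}
the \emph{order} of $\psi$. It is an integer: if $n$ is odd, then
$\det L$ is even and divides $m^n$. For $E_8$ it is the order of the
covariant attached to $\psi$ in \cite{Sak2}.

\subsection{Theta functions}

For $\gamma\in L^*/L$ let
$\theta_\gamma=\sum_{v\in\gamma+L}q^{v^2/2}\zeta^v$, so that
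$\Theta=\theta_0$. Let $\cT$ be the complex span of these functions. For
$\lambda,\mu\in L^*$ we have
\begin{align}
\nabla^2\theta_\gamma&=2D\theta_\gamma,\label{eq:heat}\\
\theta_\gamma(\tau,z+\tau\lambda+\mu)
 &=e^{2\pi i\gamma\cdot\mu}q^{-\lambda^2/2}\zeta^{-\lambda}
   \theta_{\gamma+\lambda}(\tau,z),\label{eq:shift}\\
\theta_\gamma(-1/\tau,z/\tau)
 &=\tau^{n/2}e^{\pi i z^2/\tau}
   \sum_\delta U_{\gamma\delta}\,\theta_\delta(\tau,z),\label{eq:weil}
\end{align}
where $U$ is a constant unitary matrix. The torus
\begin{align}
A_\tau=\bbC^n/(L^*+\tau L)
\end{align}
is a principally polarized abelian variety, and $\Theta(\tau,\cdot)$ is its
Riemann theta function. It spans the sections of a line bundle $\cL_\tau$.
A quasi-periodic function of index $m$ defines a section of
$\cL_\tau^m$.

For functions $\theta,\psi$ and a fixed $m$ put
\begin{align}
X_\theta\psi=\theta D\psi-\nabla\theta\cdot\nabla\psi+m(D\theta)\psi,
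\qquad K(\theta,\psi)=\frac{X_\theta\psi}{\theta\psi}.
\end{align}
We write $X=X_\Theta$, so that \eqref{eq:main} reads $X\psi=0$. Let
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{lem}\label{lem:cov}
Let $\theta,\psi$ be non-zero holomorphic functions on $\bbH\times\bbC^n$.
\begin{enumerate}
\item[$(1)$] Let $\lambda\in\bbR^n$ and $e=q^{\lambda^2/2}\zeta^\lambda$.
If $\tilde\theta=e\,\theta(\tau,z+\tau\lambda)$ and
$\tilde\psi=e^m\psi(\tau,z+\tau\lambda)$, then
$K(\tilde\theta,\tilde\psi)(\tau,z)=K(\theta,\psi)(\tau,z+\tau\lambda)$.
\item[$(2)$] If $\tilde\theta=\theta|_{n/2,1}S$ and
$\tilde\psi=\psi|_{k,m}S$, then
\begin{align}
K(\tilde\theta,\tilde\psi)(\tau,z)
=\tau^{-2}K(\theta,\psi)(-1/\tau,z/\tau)-\frac{k+nm/2}{2\pi i\tau}.
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
With $u=\log\theta$ and $w=\log\psi$ we have
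$K=Dw+mDu-\nabla u\cdot\nabla w$. In case (1),
\begin{align*}
D\tilde w=Dw+\lambda\cdot\nabla w+\tfrac12m\lambda^2,\qquad
\nabla\tilde w=\nabla w+m\lambda,
\end{align*}
and in case (2),
\begin{align*}
D\tilde w=\frac{Dw-z\cdot\nabla w+\frac12mz^2}{\tau^2}
 -\frac{k}{2\pi i\tau},\qquad
\nabla\tilde w=\frac{\nabla w-mz}{\tau}.
\end{align*}
Here $Dw$ and $\nabla w$ are evaluated at the transformed point. The same
formulas hold for $u$ with $(k,m)$ replaced by $(n/2,1)$. On substitution
into $K$, the terms containing $\lambda$ or $z$ explicitly cancel.
\end{proof}

\begin{cor}\label{cor:cov}
Let $\psi$ be quasi-periodic of index $m$ with $X\psi=0$. Then
$X_\theta\psi=0$ for all $\theta\in\cT$, and $X(\psi|_{-nm/2,m}\,g)=0$ for
all $g\in\SL$.
\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cov}~(1) and \eqref{eq:shift}.
The second is clear for $g=T^{\pm1}$. For $g=S$ it follows from the first
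claim and Lemma~\ref{lem:cov}~(2), because $S$ maps $\cT$ onto itself.
\end{proof}

\subsection{Pluri-theta divisors and Hodge theory}

\begin{thm}[{Hacon \cite{Hac}}]\label{thm:hacon}
Let $\cL$ define a principal polarization of a complex abelian variety $A$,
and let $s$ be a non-zero section of $\cL^m$. If every component of
$\operatorname{div}s$ has multiplicity less than $m$, then the pair
$(A,\frac1m\operatorname{div}s)$ is log terminal. Equivalently,
$|s|^{-2/m}$ is locally integrable.
\end{thm}

The next statement combines Griffiths transversality with the
Hodge--Riemann relations; see \cite[Chapters 6, 9 and 10]{Voi}.

\begin{thm}\label{thm:hodge}
Let $Y\to B$ be a smooth projective family of $n$-folds over a disc with
coordinate $\tau$. Let $\omega$ be a holomorphic relative $n$-form and
$\omega'$ the Gauss--Manin derivative of its class.
\begin{enumerate}
\item[$(1)$] We have $\omega'=\omega_1+\eta$, where $\omega_1\in H^{n,0}$
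and $\eta\in H^{n-1,1}$ is primitive. Up to sign, $\eta$ is the image of
$\omega$ under the connecting homomorphism of
\begin{align}
0\longrightarrow\Omega^{n-1}_{Y/B}\xrightarrow{\ d\tau\wedge\ }\Omega^n_Y
\longrightarrow\Omega^n_{Y/B}\longrightarrow0 .
\end{align}
\item[$(2)$] The Hermitian form $(a,b)=i^{n^2}\int a\wedge\bar b$ is flat.
It is positive definite on $H^{n,0}$ and negative definite on the primitive
part of $H^{n-1,1}$, and these two spaces are orthogonal.
\end{enumerate}
\end{thm}

\section{Main theorems}\label{sec:main}

\begin{thm}\label{thm:bound}
A non-zero weak Jacobi form of index $m$ has weight at least $-nm/2$.
\end{thm}

\begin{thm}\label{thm:pde}
For a quasi-periodic holomorphic function $\psi$ of index $m$, the
following are equivalent.
\begin{enumerate}
\item[$(1)$] $\psi$ is a weak Jacobi form of weight $-nm/2$.
\item[$(2)$] $X\psi=0$.
\end{enumerate}
\end{thm}

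We need two lemmas. The first describes the forms to which
Theorem~\ref{thm:hacon} does not apply.

\begin{lem}\label{lem:split}
Let $\psi$ be a non-zero weak Jacobi form of index $m$. Then one of the
following holds.
\begin{enumerate}
\item[$(a)$] For all but countably many $\tau$, every component of the
divisor of $\psi(\tau,\cdot)$ has multiplicity less than $m$.
\item[$(b)$] There is an orthogonal decomposition $L=L_1\oplus L_2$, with
$L_1\ne0$ unimodular, such that
$\psi=\Theta_{L_1}(\tau,z')^m\chi(\tau,z'')$. Here $z=(z',z'')$ and $\chi$
is a weak Jacobi form of index $m$ with period lattice $L_2^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (a) fails. Then there are uncountably many $\tau$, not
quadratic over $\bbQ$, for which $\psi(\tau,\cdot)\ne0$ and its divisor $Z$
on $A_\tau$ satisfies $Z\ge mC$ for a prime divisor $C$. Fix such a $\tau$.

The bundle $\cL_\tau(-C)$ is nef, since its $m$th power has a section. On
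an abelian variety a nef line bundle is algebraically equivalent to one
with a section. Hence $C$ is a component of a translate of the theta
divisor. By the decomposition theorem \cite[Theorem 4.3.1]{BL}, we have
$A_\tau=A_1\times A_2$ as a principally polarized variety, and
$C=C_1\times A_2$ for a translate $C_1$ of the theta divisor of $A_1$.

As $\tau$ is not quadratic, $H_1(A_i,\bbQ)=V_i+\tau V_i$ for subspaces
$V_i\subset L\otimes\bbQ$. The polarization pairs $\mu$ with $\tau\lambda$
by $\pm\lambda\cdot\mu$, so $V_1\perp V_2$. Since the period lattice
splits, $L=L_1\oplus L_2$ with $L_i=L\cap V_i$.

The effective divisor $Z-mC$ is numerically trivial on the fibers of
$A_\tau\to A_2$, so it is pulled back from $A_2$. Therefore $mC_1$ is
linearly equivalent to $m\operatorname{div}\Theta_{L_1}$, and $C_1$ is a
translate of $\operatorname{div}\Theta_{L_1}$ by an $m$-torsion point. In
other words, $C_1$ is the divisor of
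\begin{align}
F_{\lambda,\mu}=\zeta^\lambda\,\Theta_{L_1}(\tau,z'+\tau\lambda+\mu),
\qquad \lambda\in\tfrac1mL_1,\quad\mu\in\tfrac1mL_1^*.
\end{align}
The quotient $\psi/F_{\lambda,\mu}^m$ is holomorphic and periodic under
$L_1^*+\tau L_1$, hence independent of $z'$.

There are countably many triples $(L_1,\lambda,\mu)$, so one of them occurs
for uncountably many $\tau$. By the identity theorem,
$\psi=F_{\lambda,\mu}^m\,\chi(\tau,z'')$ for all $\tau$. The function
$\chi$ is holomorphic because $F_{\lambda,\mu}(\tau,\cdot)$ is never
identically zero. The divisor of $F_{\lambda,\mu}$ is now invariant under
$\tau L_1^*$ and under $\SL$. No non-zero translation preserves the theta
divisor of a principal polarization, so the first invariance gives
$L_1^*=L_1$. Then $\Theta_{L_1}$ is a Jacobi form for $\SL$, and the second
invariance says that $(\lambda,\mu)$ modulo $L_1^2$ is fixed by $\SL$.
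Hence we may take $\lambda=\mu=0$. Finally, $\chi$ is weak because
$\Theta_{L_1}=1+O(q)$.
\end{proof}

The function $|\Theta|^2|\psi|^{-2/m}$ is well defined on $A_\tau$. Using
the Lebesgue measure of $\bbC^n$, put
\begin{align}
N(\tau)=\int_{A_\tau}|\Theta(\tau,z)|^2\,|\psi(\tau,z)|^{-2/m}\ \in(0,\infty].
\end{align}

\begin{lem}\label{lem:curv}
In case $(a)$ of Lemma~\ref{lem:split}, the function $\log N$ is finite,
smooth and superharmonic outside a closed discrete subset of $\bbH$. If it
is constant there, then $X\psi=0$.
\end{lem}
\begin{proof}
Let $B$ be a relatively compact disc in $\bbH$. Over $B$ the varieties
$A_\tau$ form a projective family with a line bundle $\cL$. In the total
space of $\cL$ consider the hypersurface $t^m=\psi$. Let $Y$ be a
projective resolution of it that is equivariant under the $m$th roots of
unity and is an isomorphism where $\psi\ne0$. It need not be connected. On
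$Y$ we have the meromorphic relative form
\begin{align}
\omega=\frac{\Theta}{t}\,dz,\qquad dz=dz_1\wedge\dots\wedge dz_n .
\end{align}
Outside finitely many points of $B$, the map $Y\to B$ is smooth, the locus
$\psi\neq0$ is dense in the fiber $Y_\tau$, and $(\omega,\omega)$ is a
fixed positive multiple of $N$. By Theorem~\ref{thm:hacon}, $N$ is finite
for all but countably many $\tau$. A square integrable meromorphic
$n$-form is holomorphic, so the poles of $\omega$ lie in finitely many
fibers. We remove all these fibers.

A holomorphic $n$-form on $Y_\tau$ with the same character as $\omega$ is
$F\,dz/t$, where $F$ is a meromorphic section of $\cL_\tau$. Since
$|F|^2|\psi|^{-2/m}$ is integrable, $F$ is locally square integrable and
hence holomorphic. So $F$ is a multiple of $\Theta$.
Theorem~\ref{thm:hodge} therefore gives $\omega'=a\omega+\eta$ with a
scalar $a$, and
\begin{align}\label{eq:curv}
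\partial_\tau\log N=a,\qquad
\partial_\tau\partial_{\bar\tau}\log N
=\frac{(\omega',\omega')}{(\omega,\omega)}-|a|^2
=\frac{(\eta,\eta)}{(\omega,\omega)}\le0 .
\end{align}
This proves the first assertion.

Now let $N$ be constant. By \eqref{eq:curv}, both $a$ and $\eta$ vanish.
Since $\eta=0$, over a small disc $B'$ the form $\omega$ lifts to a
holomorphic $n$-form $\Omega$ on the total space. By averaging, we may
assume that $\Omega$ has the same character as $\omega$. Write
$d\Omega=d\tau\wedge\rho$. On each fiber $\rho$ is a holomorphic $n$-form
representing $\omega'=0$, so it vanishes. Thus $d\Omega=0$.

We next determine $\Omega$. In a local trivialization of $\cL$, the form
$t\Omega$ is holomorphic and invariant. It is therefore the pullback of
$1/m$ times its trace, and the trace of a holomorphic form under a proper
generically finite map of manifolds is holomorphic. Hence on
$B'\times\bbC^n$ we have
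\begin{align}
\Omega=\frac1t\,\iota_W(d\tau\wedge dz),\qquad
W=\Theta\,\partial_\tau+w\cdot\partial_z,
\end{align}
with a holomorphic $\bbC^n$-valued function $w$.

The forms $\Omega$ and $d\tau\wedge dz$ and the function $\Theta/t$ are
invariant under $z\mapsto z+\tau\lambda+\mu$ for $\lambda\in L$ and
$\mu\in L^*$. So the vector field $W/\Theta$ is invariant, which means that
$w/\Theta$ increases by $\lambda$. By \eqref{eq:shift}, the same is true of
$-\nabla\Theta/\Theta$. The components of $w+\nabla\Theta$ are thus
holomorphic sections of $\cL_\tau$, and
\begin{align}
w=-\nabla\Theta+c(\tau)\Theta
\end{align}
for a vector $c(\tau)$.

The equation $d\Omega=0$ says that $D(\Theta/t)+\nabla\cdot(w/t)=0$.
Multiplying by $t$, and using $t^m=\psi$ and \eqref{eq:heat}, we obtain
\begin{align}
-\frac{X\psi}{m\psi}
+c\cdot\Bigl(\nabla\Theta-\frac{\Theta\,\nabla\psi}{m\psi}\Bigr)=0 .
\end{align}
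As $\psi(\tau,-z)=(-1)^k\psi(\tau,z)$, the first term is even in $z$ and
the second is odd. Both must vanish. Hence $X\psi=0$ over $B'$, and so
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We show that $\nu=\nu(\psi)\ge0$ by induction on $n$. For $n=0$ this says
that modular forms have non-negative weight. In case (b) of
Lemma~\ref{lem:split} we have
\begin{align}\label{eq:caseb}
\nu=m\operatorname{rank}L_1+\nu(\chi)>0 .
\end{align}

Assume that we are in case (a) and that $\nu\le0$. By \eqref{eq:shift},
\begin{align}
N(\tau)=\int_{\bbC^n/(L^*+\tau L^*)}
 \sum_\gamma|\theta_\gamma|^2\,|\psi|^{-2/m}.
\end{align}
Under $(\tau,z)\mapsto(-1/\tau,z/\tau)$ the integrand is multiplied by
$|\tau|^{n-2k/m}$, by \eqref{eq:weil}, and the measure by $|\tau|^{-2n}$.
Hence $N(-1/\tau)=|\tau|^{-2\nu/m}N(\tau)$. Also $N(\tau+1)=N(\tau)$, so
\begin{align}
h=\log N+\frac{\nu}{6m}\log|\Delta|
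\end{align}
is invariant under $\SL$.

Integrating only over a small ball on which $\Theta\ne0$, we see that $N$
is locally bounded away from $0$. As $\operatorname{Im}\tau\to\infty$, on a
fixed small ball $\Theta$ tends to $1$ and $\psi$ stays bounded. So $N$ is
bounded away from $0$ on the standard fundamental domain. Since $\nu\le0$,
the function $h$ is bounded below.

By Lemma~\ref{lem:curv}, $h$ is a superharmonic function of the
$j$-invariant outside a closed discrete subset of $\bbC$. Being bounded
below, it extends to a superharmonic function on $\bbC$, which is constant
by Liouville's theorem. If $\nu<0$, then $h\to\infty$ at the cusp, a
contradiction. Hence $\nu=0$, and $N$ is constant outside a discrete set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
$(1)\Rightarrow(2)$. We may assume $\psi\ne0$. By \eqref{eq:caseb} we are in
case (a). We have just seen that $N$ is then constant outside a discrete
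set, so Lemma~\ref{lem:curv} gives $X\psi=0$.

$(2)\Rightarrow(1)$. Since $L$ is even, $\Theta$ is a holomorphic function
of $(q,z)$ equal to $1$ at $q=0$. Therefore
\begin{align}
X=q\Theta\,(\partial_q+b\cdot\partial_z+c),
\end{align}
where $b$ and $c$ are holomorphic near $(q,z)=(0,0)$. Choose coordinates
$(q,y)$ on a polydisc about this point in which
$\partial_q+b\cdot\partial_z$ becomes $\partial_q$. In these coordinates
$\psi^\circ=\exp(-\int_0^qc\,dq)$ is a solution without zeros. The preimage
of the polydisc in $\bbH\times\bbC^n$ is the product of a half-plane in
$\tau$ and a polydisc in $y$, and on it $\psi/\psi^\circ$ is independent of
$\tau$. So $\psi$ is a holomorphic function of $(q,z)$ near $(0,0)$. By the
identity theorem, $\psi$ is invariant under $T$ and its expansion has no
negative powers of $q$.

By Corollary~\ref{cor:cov}, the same argument applies to
$\psi|_{-nm/2,m}\,g$ for every $g\in\SL$. Hence $\psi$ is invariant under
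all conjugates of $T$, and these generate $\SL$.
\end{proof}

\section{Lowest weight forms and the theta flow}\label{sec:roots}

\subsection{Attaining the bound}

For a root $\alpha$ let $\phi_\alpha=\phi(\tau,\alpha\cdot z)$, with $\phi$
as in Appendix~\ref{app}. Then $\phi_\alpha^2$ is a weak Jacobi form of
weight $-2$ and index $2\alpha\alpha^{T}$. If $R$ is an irreducible
component of the root system of $L$, with Coxeter number $h_R$, put
\begin{align}
\Phi_R=\prod_{\alpha\in R,\ \alpha>0}\phi_\alpha^2 .
\end{align}
Its weight is $-h_R\operatorname{rank}R$, and its index is $2h_R$ times the
orthogonal projection onto the span of $R$.

\begin{prop}\label{prop:sharp}
Suppose that the roots of $L$ span $\bbR^n$. Then a non-zero form of weight
$-nm/2$ and index $m$ exists whenever all $2h_R$ divide $m$. Moreover, a
non-zero weak Jacobi form of weight $k$ and arbitrary index $Q$ satisfies
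\begin{align}
k\ge-\tfrac12\tr Q .
\end{align}
\end{prop}
\begin{proof}
For the first claim take $\prod_R\Phi_R^{m/2h_R}$. For the second, note
that $k+\frac12\tr Q$ is additive under products and vanishes for each
$\Phi_R$. Take the product of the given form over the Weyl group. By
Schur's lemma, its index is a rational combination of the projections
above. A power of this product, multiplied by suitable powers of the
$\Phi_R$, has scalar index, and Theorem~\ref{thm:bound} applies.
\end{proof}

The roots enter the equation $X\psi=0$ through its coefficient of $q$. With
$x=2\pi iz$, this coefficient reads
\begin{align}\label{eq:q1}
\psi_1=\cD\psi_0,\qquad
\cD=\sum_{\alpha^2=2}e^{\alpha\cdot x}(\alpha\cdot\partial_x-m).
\end{align}
The Taylor coefficients of degree $j$ of $e^{-mE_2x^2/24}\psi$ are modular
forms of weight $k+j$. So the Taylor series of a form of weight $k$ begins
in a degree $d\ge-k$. For the product in Proposition~\ref{prop:sharp} we
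have $d=-k$.

\begin{prop}\label{prop:converse}
Let $\psi\ne0$ have weight $-nm/2$ and index $m$. The roots of $L$ span
$\bbR^n$ in each of the following cases.
\begin{enumerate}
\item[$(1)$] $d=nm/2$.
\item[$(2)$] $L$ is not unimodular and its automorphism group is
irreducible on $\bbR^n$.
\item[$(3)$] $L$ is unimodular and $n\le24$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) There are no non-zero modular forms of weight $1$ or $2$. Hence
\begin{align}
\psi=P(x)\Bigl(1+\frac{m}{24}E_2x^2\Bigr)+O(|x|^{d+3}),
\end{align}
where $P\ne0$ is homogeneous of degree $d$ and independent of $\tau$. Write
$x=x'+x''$, with $x'$ in the span of the roots and $x''$ orthogonal to it.
The operator $\cD$ acts only on $x'$. Since roots come in pairs
$\pm\alpha$, we have $\cD=\cD_0+\cD_2+\cdots$, where $\cD_j$ raises the
degree by $j$. In degrees $d$ and $d+2$, equation \eqref{eq:q1} gives
\begin{align}
\cD_0P=0,\qquad
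\cD_2P+\frac{m}{24}\cD_0(x'^2P)=-m(x'^2+x''^2)P .
\end{align}
Comparing the terms of lowest degree in $x'$, we find that $x''^2$ vanishes
identically. So the roots span.

(2) Let $\theta$ be $\Theta$ or $\sum_\gamma\theta_\gamma$, and put
$f(\tau)=\theta(\tau,0)$. By irreducibility,
$\theta=f+\frac1n(Df)x^2+O(|x|^4)$. By Corollary~\ref{cor:cov}, the leading
Taylor term $P$ of $\psi$ satisfies
\begin{align}
DP=\Bigl(\frac{2d}{n}-m\Bigr)\frac{Df}{f}\,P
\end{align}
for both choices of $f$. If $d\ne nm/2$, then $L$ and $L^*$ have the same
theta series, so $L=L^*$. Thus (1) applies.

(3) By Niemeier's classification, only the Leech lattice has to be
excluded. Its covering radius is $\sqrt2$ \cite[Chapters 16 and 23]{CS}.
By quasi-periodicity, every term $q^j\zeta^\ell$ of $\psi$ therefore has
$2jm-\ell^2\ge-2m^2$. So $\Delta^m\psi$ is a holomorphic Jacobi form of
weight $0$. The coefficients of its theta decomposition are holomorphic
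modular forms of weight $-12$, hence zero.
\end{proof}

\subsection{Root lattices and rational elliptic surfaces}

For $\theta\in\cT$ let $V_\theta=\theta D-\nabla\theta\cdot\nabla$. The
trajectories of $V_\Theta$ are those of the theta flow \eqref{eq:flow}. By
Theorem~\ref{thm:pde} and Corollary~\ref{cor:cov}, every $V_\theta$
annihilates the quotient of two forms of order $0$ and equal index. The
following lemma gives such first integrals explicitly.

\begin{lem}\label{lem:int}
For every root $\alpha$ and every $\theta\in\cT$,
\begin{align}\label{eq:root}
V_\theta\log\phi_\alpha=-\tfrac12(\alpha\cdot\nabla)^2\theta .
\end{align}
Hence $V_\theta\prod_\alpha\phi_\alpha^{c_\alpha}=0$ whenever the integers
$c_\alpha$ satisfy $\sum_\alpha c_\alpha(\alpha\cdot z)^2=0$.
\end{lem}
\begin{proof}
For the lattice $\bbZ\alpha$, the form $\phi_\alpha^2$ has weight $-2$ and
index $4$, so its order is $0$. By \eqref{eq:heat}, the equation
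$X_\theta\phi_\alpha^2=0$ is \eqref{eq:root}. For general $L$, fix $\tau$
and the component of $z$ orthogonal to $\alpha$. Then $\theta$ is a linear
combination of the two theta functions of $\bbZ\alpha$. Since
\eqref{eq:root} is linear in $\theta$ and differentiates $\theta$ only
along $\alpha$, it continues to hold.
\end{proof}

Now let $L$ be an irreducible root lattice and $r=|L^*/L|$. We define a
meromorphic map $\pi$ on $\bbH\times\bbC^n$ as follows.
\begin{itemize}
\item For $A_n$, where $r=n+1$, the map $\pi$ is constant.
\item For $D_n$, where $r=4$ and the roots are the linear forms
$\pm z_i\pm z_j$, the value $\pi(\tau,z)$ is the projective equivalence
class of the ordered points $\wp(z_1),\dots,\wp(z_n)$ of $\bbP^1$.
\item For $E_n$, where $r=9-n$, identify $L$ up to sign with the orthogonal
complement of the canonical class on the blow-up of $\bbP^2$ in $n$ points.
Let $e_0$ be the class of a line and $e_1,\dots,e_n$ the exceptional
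classes. There are linear coordinates $p_1,\dots,p_n$ on $\bbC^n$ in which
the roots $e_i-e_j$ and $e_i+e_j+e_k-e_0$ are the linear forms $p_i-p_j$
and $p_{ijk}=p_i+p_j+p_k$. The value $\pi(\tau,z)$ is the projective
equivalence class of the ordered points $P_i=(1:\wp(p_i):\wp'(p_i))$ of
$\bbP^2$.
\end{itemize}

\begin{thm}\label{thm:leaves}
At a general point of $\bbH\times\bbC^n$, the $r$ vector fields
$V_{\theta_\gamma}$ form a basis of the tangent space of the fiber of
$\pi$.
\end{thm}
\begin{proof}
We first show tangency. For $E_n$, the target of $\pi$ has local
coordinates among the cross ratios of four lines through one of the points.
Write $[ijk]=\det(P_i,P_j,P_k)$. By \eqref{eq:FS},
\begin{align}
\frac{[123][145]}{[124][135]}
=\frac{\phi(p_{123})\,\phi(p_{145})\,\phi(p_2-p_3)\,\phi(p_4-p_5)}
      {\phi(p_{124})\,\phi(p_{135})\,\phi(p_2-p_4)\,\phi(p_3-p_5)} ,
\end{align}
and likewise for any five indices. All eight arguments are roots, and their
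squares have the same sum in the numerator and in the denominator. So
Lemma~\ref{lem:int} applies. For $D_n$ the same argument applies to the
cross ratios of the $\wp(z_i)$, by \eqref{eq:wp}.

The image of $\pi$ contains an open set. For $E_n$ this holds because $n$
general points lie on a smooth cubic. The target has dimension $0$, $n-3$
or $2n-8$, so in each case a general fiber has dimension $r$.

It remains to see that the vectors $(\theta_\gamma,\nabla\theta_\gamma)$
are linearly independent at a general point. For $E_8$ there is only one.
Otherwise, by \cite{Wir}, the Weyl invariant weak Jacobi forms with period
lattice $L$ are freely generated over $\bbC[E_4,E_6]$ by $n+1$ forms
$\varphi_j$ of index $m_j$, exactly $r$ of which have index $1$. Their
algebraic independence implies that the determinant with rows
$(m_j\varphi_j,\nabla\varphi_j)$ is not identically zero
\cite[Proposition 2.2]{Wang2}. For fixed $\tau$ the generators of index $1$
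are linear combinations of the $\theta_\gamma$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:res}
Consider a general rational elliptic surface with a section, and identify
its Mordell--Weil lattice with $E_8$. Locally on the base, write the smooth
fibers as $\bbC/(\bbZ+\tau\bbZ)$ and the section attached to $v\in E_8$ as
$v\cdot z$. Then
\begin{align}
\frac{dz}{d\tau}=-\frac{1}{2\pi i}\,
\frac{\partial}{\partial z}\log\Theta_{E_8}(\tau,z),
\end{align}
and a general solution of this equation arises in this way.
\end{cor}
\begin{proof}
The surface is given by the pencil of cubics through eight general points
$P_1,\dots,P_8$. The section attached to a class $v\in E_8$ is its
restriction to the moving cubic, viewed as a divisor class of degree $0$.
For $v=e_i-e_j$ and $v=e_i+e_j+e_k-e_0$ this restriction is $p_i-p_j$ and
$p_{ijk}$. So as the cubic moves, $(\tau,z)$ runs through a fiber of $\pi$,
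and general fibers are locally of this form. Now apply
Theorem~\ref{thm:leaves} with $r=1$.
\end{proof}

\subsection{The Poisson bracket}

Let $L\ne0$ be unimodular. Let $J$ be the ring of its weak Jacobi forms of
all weights and scalar indices, including the modular forms in index $0$.
For homogeneous $\varphi,\psi\in J$ put
\begin{align}
\{\varphi,\psi\}
=\frac{\nu(\varphi)\,\varphi\,X\psi-\nu(\psi)\,\psi\,X\varphi}{\Delta},
\end{align}
where $X$ is taken with the index of the form on which it acts.

We recall the precise form of Sakai's theorem \cite{Sak2}. The ring of
$W(E_8)$-invariant weak Jacobi forms is isomorphic to the ring of joint
covariants of a binary quartic $f$ and a binary sextic $g$. The forms
$E_4,E_6$ correspond to multiples of $f,g$. A covariant of degrees $(a,b)$
in $(f,g)$ and of order $\nu$ corresponds to a form of index
$m=2a+3b-\nu/2$ and weight $\nu-4m$.

\begin{thm}\label{thm:poisson}
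For every even unimodular lattice, $\{\ ,\ \}$ is a Poisson bracket on $J$.
Its center is the subring spanned by the forms of order $0$. For $E_8$, its
restriction to the Weyl invariant forms is a non-zero constant multiple of
the first transvectant, that is, of the Jacobian of covariants.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:cov} and \eqref{eq:E2}, the function
$X\psi-\frac1{12}\nu(\psi)E_2\Theta\psi$ is a weak Jacobi form of weight
$k+n/2+2$ and index $m+1$. Let $\delta\psi$ be its quotient by $\Delta$,
and let $\varepsilon\psi=\nu(\psi)\psi$. Then $\delta$ and $\varepsilon$
are derivations of $J[\Delta^{-1}]$, and
\begin{align}
[\varepsilon,\delta]=(n-10)\,\delta,\qquad
\{\varphi,\psi\}=\varepsilon\varphi\,\delta\psi
 -\varepsilon\psi\,\delta\varphi .
\end{align}
The Jacobi identity holds because
$\varepsilon\wedge\delta\wedge[\varepsilon,\delta]=0$. The bracket
preserves $J$ because $X\psi=O(q)$.

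If $\nu(\psi)=0$, then $X\psi=0$ by Theorem~\ref{thm:pde}, so $\psi$ is
central. Conversely, the center is spanned by homogeneous elements; let
$\psi\neq0$ be one. We have $\delta\Delta=0$ and
$\delta E_4=-\Theta E_6/3\Delta\ne0$. So $\{\Delta,\psi\}=0$ gives
$\delta\psi=0$, and then $\{E_4,\psi\}=0$ gives $\nu(\psi)=0$.

For $E_8$, the covariants generate a field of transcendence degree $11$,
and those of order $0$ generate a subfield of transcendence degree $9$. Our
bracket and the Jacobian are both antisymmetric biderivations that vanish
when one argument lies in this subfield. They are therefore proportional
over the field. Now $\{E_4,E_6\}=-3456\,\Theta$. The Jacobian of $f$ and
$g$ corresponds to a non-zero form of weight $4$ and index $1$, which is
also a constant multiple of $\Theta$. Hence the factor of proportionality
is a non-zero constant.
\end{proof}

\appendix
\section{Special functions}\label{app}

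We write $E_2=1-24q+\cdots$, $E_4$ and $E_6$ for the normalized Eisenstein
series, and $\Delta=(E_4^3-E_6^2)/1728$. We have
\begin{align}\label{eq:E2}
E_2(-1/\tau)=\tau^2E_2(\tau)+\frac{12\tau}{2\pi i}.
\end{align}
For $p\in\bbC$ and $y=e^{2\pi ip}$ let
\begin{align}
\phi(p)=\phi(\tau,p)=(y^{1/2}-y^{-1/2})
\prod_{j\ge1}\frac{(1-q^jy)(1-q^jy^{-1})}{(1-q^j)^2}.
\end{align}
Its square is the form $\phi_{-2,1}$ of \cite{EZ}. Let $\wp$ be the
Weierstrass function of $\bbZ+\tau\bbZ$. The classical addition formulas
state that, up to non-zero factors depending only on $\tau$,
\begin{align}
\wp(a)-\wp(b)&=\frac{\phi(a+b)\,\phi(a-b)}{\phi(a)^2\phi(b)^2},
\label{eq:wp}\\
\det\begin{pmatrix}
1&\wp(a)&\wp'(a)\\1&\wp(b)&\wp'(b)\\1&\wp(c)&\wp'(c)
\end{pmatrix}
&=\frac{\phi(a+b+c)\,\phi(a-b)\,\phi(a-c)\,\phi(b-c)}
       {\phi(a)^3\phi(b)^3\phi(c)^3}.\label{eq:FS}
\end{align}

\end{document}
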